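\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,epigraph}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
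\newtheorem*{example*}{\bf Example}

\begin{document}

\title[A short proof of Pushnitski's theorem]{A short proof of Pushnitski's theorem on eigenfunctions of positive Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a bounded positive semi-definite integral Hankel operator on the half-line. Pushnitski proved that the solutions of $Hf=Ef$ in a natural growth class detect the spectrum of $H$, and that for each $E>0$ they form a space of dimension at most two. We give a short self-contained proof of this theorem. The dimension bound is obtained by integrating one identity between rational functions. The same identity shows that the bound holds without any growth condition.
\end{abstract}

\maketitle

\setlength{\epigraphwidth}{0.6\textwidth}
\epigraph{It is an error to believe that rigor in the proof is the enemy of simplicity.}{David Hilbert}

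\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:a}

\subsection{Integral Hankel operators}
Let $\mu\neq0$ be a positive Borel measure on $\bbR_+=(0,\infty)$ subject to the Carleson condition
\begin{equation}
\mu((0,a))\leq C_\mu a,\quad a>0.
\label{eq:a1}
\end{equation}
This note is about the operator $H=H_\mu$ in $L^2(\bbR_+)$ given by
\begin{equation}
Hf(t)=\int_0^\infty h(t+s)f(s)\dd s,
\qquad
h(t)=\int_0^\infty \ee^{-tx}\dd\mu(x).
\label{eq:a2}
\end{equation}
As $\mu$ varies, $H_\mu$ runs over all non-zero bounded positive semi-definite integral Hankel operators; see \cite[Theorems 5.1 and 5.3]{Ya2} and \cite[Section 1.2]{PT}. We call them \emph{bounded positive Hankel operators}.

\subsection{Hankel and Schr\"odinger}
The spectral theory of these operators resembles that of one-dimensional Schr\"odinger operators \cite{Howland,Ya3,PS}, with $\log t$ in the role of the space variable. In \cite{Pu}, Pushnitski found the same resemblance at the level of individual solutions of the \emph{Hankel equation}
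\begin{equation}
\int_0^\infty h(t+s)f(s)\dd s=Ef(t),\quad t>0.
\label{eq:a3}
\end{equation}
A \emph{solution} is a measurable function $f$, not necessarily in $L^2(\bbR_+)$, such that for every $t>0$ the integral is absolutely convergent and the equality holds.

\subsection{The class $\calB_0$}
The expected size of solutions can be read off from the simplest case.

\begin{example*}
For $\dd\mu(x)=\dd x$ we get $h(t)=1/t$, the Carleman operator, whose spectrum is $[0,\pi]$. At the point $E=\pi/\cosh(\pi k)$, $k>0$, equation \eqref{eq:a3} has the two solutions $t^{-\frac12\pm\ii k}$.
\end{example*}

\begin{definition*}[\cite{Pu}]
For $\eps\in(0,\frac12)$, the class $\calB_\eps$ consists of the measurable functions $f$ that satisfy, with some constant $C$,
\[
\abs{f(t)}\leq Ct^{-\frac12}\ee^{\eps\abs{\log t}},\quad t>0.
\]
The intersection of all these classes is denoted by $\calB_0$.
\end{definition*}

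\subsection{Main result}
Our aim is a simpler proof of the main theorem of \cite{Pu}.

\begin{theorem}[{\cite[Theorem 1.7]{Pu}}]\label{thm:main}
Let $H$ be a bounded positive Hankel operator.
\begin{enumerate}[\rm (i)]
\item
If $E>0$ and \eqref{eq:a3} has a non-zero solution in $\calB_0$, then $E\in\spec(H)$.
\item
Equation \eqref{eq:a3} has a non-zero solution in $\calB_0$ for $H$-spectrally almost every $E>0$.
\item
For every $E>0$, the space of solutions of \eqref{eq:a3} in $\calB_0$ has dimension at most two.
\end{enumerate}
\end{theorem}

In (ii), the exceptional values of $E$ lie in a Borel set whose spectral projection is zero. For Schr\"odinger operators, the counterpart of (i) is Shnol's theorem \cite{Shnol}, and that of (ii) is the theory of generalised eigenfunctions called BGK theory in \cite[Section C.5]{Simon}. Part (iii) is specific to Hankel operators: it says that an integral equation has no more solutions than a second order differential equation.

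\begin{remark*}
The proofs give slightly more than is stated. In (i), a non-zero solution in $\calB_\eps$ forces $\dist(E,\spec(H))\leq 8C_\mu\eps/(1-2\eps)$. In (ii), for any fixed $\gamma>\frac12$ the solutions can be chosen to satisfy
\begin{equation}
\abs{f(t)}\leq C_E\, t^{-\frac12}(1+\abs{\log t})^{\gamma};
\label{eq:a4}
\end{equation}
the case $\gamma=1$ is in \cite{Pu}. In (iii), $\calB_0$ may be replaced by any $\calB_\eps$.
\end{remark*}

\subsection{Commutation relations}
The main simplification concerns (iii). The proof in \cite[Section 5]{Pu} starts from the fact, going back to \cite{MPT}, that $BH+HB$ has rank at most two, where $B=\calS-\calS^*$ and $\calS$ is the shift in the Laguerre basis. This relation is derived in $L^2(\bbR_+)$ and then extended to $\calB_\eps$. Given three independent solutions, it produces a solution $Bf$ for the value $-E$. Shnol's theorem shows that $Bf=0$, and a further argument shows that $B$ is injective on $\calB_0$.

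We need none of these steps. The Laplace transform turns \eqref{eq:a3} into an equation with the kernel $1/(x+y)$, and this kernel satisfies
\begin{equation}
\boxed{\ \frac{r(x)}{x+y}+\frac{r(y)}{x+y}=\frac{1+xy}{(1+x^2)(1+y^2)},
\qquad r(x)=\frac{x}{1+x^2}.\ }
\label{eq:key}
\end{equation}
Indeed, $x(1+y^2)+y(1+x^2)=(x+y)(1+xy)$. This is again a rank-two relation, but the skew-adjoint operator $B$ has been replaced by a \emph{positive} function $r$ that vanishes at both $0$ and $\infty$. The vanishing lets us evaluate the quadratic form of \eqref{eq:key} on the Laplace transform of a solution that is not in $L^2$. The positivity makes the left-hand side a squared norm of this solution, while the right-hand side depends on only two linear functionals.

The proofs of (i) and (ii) are shorter implementations of known ideas. For (i) we multiply the solution by a weight, as in \cite[Section 3]{Pu}. One application of Minkowski's inequality shows that the product is an approximate eigenvector, so the study of a family of conjugated operators and of its norm continuity is unnecessary. For (ii) we read the solutions off the kernel of a Hilbert--Schmidt operator. This avoids the trace class Radon--Nikodym theorem and the weak solutions of \cite[Section 4]{Pu}.

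\subsection{Related work}
The passage to the kernel $1/(x+y)$ is taken from Pushnitski and Treil \cite[Section 3]{PT}. They use the rank-one analogues of \eqref{eq:key} with $r(x)=x$ and $r(x)=1/x$, which require extra assumptions on $\mu$. Our $r$ is the reciprocal of the sum of these two functions.

Positivity was used to bound the spectral multiplicity of Hankel matrices by G\'erard and Pushnitski \cite{GP} and by Niemiec \cite{Niemiec}. The latter obtains the bound two from the positivity of $H\calS^2$. This is related to our choice of $r$: the Laplace transform turns $\calS$ into multiplication by $\xi=(x-1)/(x+1)$, and $2r=(1-\xi^2)/(1+\xi^2)$. Also, $r/\pi$ is the Poisson kernel of the right half-plane at $\pm\ii$. This makes Lemma~\ref{lma:e1} below a relative of the balayage identities for eigenfunctions of compact restriction operators, which originate in the work of Fisher and Micchelli on the Hardy space; see \cite{GPS}. These arguments concern vectors in a Hilbert space rather than general solutions of \eqref{eq:a3}.

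The construction of generalised eigenfunctions from Hilbert--Schmidt kernels is classical and goes back to Carleman, Mautner and G{\aa}rding; see \cite{PSW} for a general account. For finite $\mu$, this device also appears in the proof of \cite[Theorem 6.2]{Pu}.

\subsection{The structure of the paper}
Section~\ref{sec:b} contains a bound on $h$ and two textbook facts. Sections~\ref{sec:c}, \ref{sec:d} and \ref{sec:e} prove the three parts of Theorem~\ref{thm:main} and are independent of one another. Section~\ref{sec:f}, which is not needed for the theorem, gives two further uses of the method. The explicit expansions and determinant formulas obtained in \cite[Sections 6--8]{Pu} for special classes of measures are not treated here.

\section{Notation and preliminaries}\label{sec:b}

\subsection{Notation}
The norm in $L^2(\bbR_+)$ is $\norm{\cdot}$, and $\calE_H$ is the projection-valued spectral measure of $H$. We write $Hf$ for the integral in \eqref{eq:a2} whenever it makes sense. Note that for $E>0$ a solution of \eqref{eq:a3} that vanishes almost everywhere vanishes identically.

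\subsection{The kernel function}
By Tonelli's theorem and \eqref{eq:a1},
\begin{equation}
0<h(t)=t\int_0^\infty \ee^{-ta}\mu((0,a))\dd a\leq \frac{C_\mu}{t},\quad t>0.
\label{eq:b1}
\end{equation}
This is the only property of $h$ used in the proofs of (i) and (ii).

\subsection{Two standard facts}\label{sec:b3}
These are needed only for (ii).

\emph{The spectral theorem} \cite[Theorem VII.3]{RS}. There are at most countably many finite Borel measures $\rho_n$ on $\spec(H)$ and isometries $V_n:L^2(\rho_n)\to L^2(\bbR_+)$ such that
\[
L^2(\bbR_+)=\bigoplus_n\Ran V_n,\qquad HV_n=V_nX,
\]
where $(X\varphi)(E)=E\varphi(E)$. In particular, $\calE_H(N)=0$ if $\rho_n(N)=0$ for all $n$.

\emph{Hilbert--Schmidt kernels.} If $\rho$ is a finite Borel measure on $\bbR$, then every Hilbert--Schmidt operator $K:L^2(\rho)\to L^2(\bbR_+)$ is an integral operator with a kernel in $L^2(\dd t\,\dd\rho)$. The kernel is the sum of the orthogonal series $\sum_j (Ke_j)(t)\overline{e_j(E)}$, where $\{e_j\}$ is an orthonormal basis of $L^2(\rho)$.

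\section{Proof of Theorem~\ref{thm:main}(i) (Shnol's theorem)}\label{sec:c}

Let $f\in\calB_0$ be a non-zero solution, let $\eps\in(0,\frac12)$, and put $g(t)=\ee^{-\eps\abs{\log t}}f(t)$. Since $f\in\calB_\delta$ for some $\delta<\eps$, the function $g$ is a non-zero element of $L^2(\bbR_+)$. By \eqref{eq:a3},
\[
(E-H)g(t)=\int_0^\infty h(t+s)\bigl(\ee^{\eps(\abs{\log s}-\abs{\log t})}-1\bigr)g(s)\dd s.
\]
Substitute $s=t\ee^x$. The bracket has modulus at most $\ee^{\eps\abs{x}}-1$, and so by \eqref{eq:b1}
\[
\abs{(E-H)g(t)}\leq C_\mu\int_{-\infty}^\infty\frac{\ee^{\eps\abs{x}}-1}{2\cosh(x/2)}\,\abs{\ee^{x/2}g(t\ee^x)}\dd x.
\]
For each $x$, the function $t\mapsto\ee^{x/2}g(t\ee^x)$ has the same norm as $g$. Minkowski's integral inequality now gives
\[
\norm{(E-H)g}\leq C_\mu\norm{g}\int_{-\infty}^\infty(\ee^{\eps\abs{x}}-1)\ee^{-\abs{x}/2}\dd x
=\frac{8C_\mu\eps}{1-2\eps}\norm{g}.
\]
As $H$ is self-adjoint, $\dist(E,\spec(H))\leq 8C_\mu\eps/(1-2\eps)$. Letting $\eps\to0$, we obtain $E\in\spec(H)$. \qed

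\section{Proof of Theorem~\ref{thm:main}(ii) (BGK theory)}\label{sec:d}

\subsection{The weight}
Fix $\gamma>\frac12$ and let $w(t)=(1+\abs{\log t})^{-\gamma}$. The operator $wH$ is Hilbert--Schmidt, because by \eqref{eq:b1}
\[
\int_0^\infty\!\!\int_0^\infty w(t)^2h(t+s)^2\dd s\,\dd t\leq C_\mu^2\int_0^\infty w(t)^2\frac{\dd t}{t}<\infty.
\]
Further, Cauchy--Schwarz, the substitution $s=t\tau$ and the inequality $w(t\tau)\geq w(t)w(\tau)$ give, for any measurable $f$,
\begin{equation}
H\abs{f}(t)\leq C_\mu\norm{wf}\left(\frac1t\int_0^\infty\frac{\dd\tau}{(1+\tau)^2w(t\tau)^2}\right)^{1/2}
\leq \frac{C\norm{wf}}{t^{1/2}w(t)}.
\label{eq:d1}
\end{equation}

\subsection{The solutions}
Let $(\rho,V)$ be one of the pairs $(\rho_n,V_n)$ of Section~\ref{sec:b3}. The operator $wHV$ is Hilbert--Schmidt. Choose a Borel version of its kernel and write it as $w(t)f_E(t)$. Then $\int\norm{wf_E}^2\dd\rho(E)<\infty$, and for every $\varphi\in L^2(\rho)$
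\begin{equation}
(HV\varphi)(t)=\int f_E(t)\varphi(E)\dd\rho(E),\quad\text{a.e. } t>0.
\label{eq:d2}
\end{equation}

First, $f_E$ is non-zero for $\rho$-a.e. $E>0$. Indeed, let $\varphi$ be the indicator of the set $Z=\{E>0:\norm{wf_E}=0\}$. Then $VX\varphi=HV\varphi=0$ by \eqref{eq:d2}. Hence $X\varphi=0$, which means that $\rho(Z)=0$.

Next, apply $H$ to \eqref{eq:d2}. By \eqref{eq:d1}, the function $E\mapsto H\abs{f_E}(t)$ is in $L^2(\rho)$ for each $t$, so Fubini's theorem applies. For a.e. $t$ we get
\[
\int Hf_E(t)\varphi(E)\dd\rho(E)=(H^2V\varphi)(t)=(HVX\varphi)(t)=\int Ef_E(t)\varphi(E)\dd\rho(E).
\]
Letting $\varphi$ run over a countable dense subset of $L^2(\rho)$, we find that for a.e. $t$ the functions $Hf_E(t)$ and $Ef_E(t)$ coincide as elements of $L^2(\rho)$. By Fubini again, for $\rho$-a.e. $E>0$ we have $Hf_E=Ef_E$ almost everywhere on $\bbR_+$. For such $E$, the function $f=E^{-1}Hf_E$ equals $f_E$ almost everywhere, and so it satisfies \eqref{eq:a3} for every $t>0$. By \eqref{eq:d1} it obeys \eqref{eq:a4}, and therefore $f\in\calB_0$.

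Thus for each $n$ there is a Borel set $N_n\subset\bbR_+$ with $\rho_n(N_n)=0$ such that a non-zero solution in $\calB_0$ exists for all $E\in\bbR_+\setminus N_n$. Such a solution then exists for all $E>0$ outside $N=\bigcap_nN_n$, and $\calE_H(N)=0$. \qed

\section{Proof of Theorem~\ref{thm:main}(iii) (at most two solutions)}\label{sec:e}

\subsection{The Laplace transform}
Let $E>0$, $\eps\in(0,\frac12)$, and let $f\in\calB_\eps$ be a solution. Put
\[
u(x)=Lf(x)=\int_0^\infty\ee^{-tx}f(t)\dd t,\quad x>0.
\]
The function $\abs{f}$ is bounded by a multiple of $t^{-\frac12-\eps}+t^{-\frac12+\eps}$. By \eqref{eq:b1} and the substitution $s=t\tau$, so is $H\abs{f}$. Hence, by Tonelli's theorem,
\begin{equation}
\int_0^\infty\frac{L\abs{f}(y)}{x+y}\dd\mu(y)=\int_0^\infty\ee^{-tx}H\abs{f}(t)\dd t<\infty,\quad x>0.
\label{eq:e1}
\end{equation}
We may therefore insert the definition of $h$ into \eqref{eq:a3}, change the order of integration, and then take the Laplace transform. This gives
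\begin{align}
Ef(t)&=\int_0^\infty\ee^{-ty}u(y)\dd\mu(y),\quad t>0,
\label{eq:e2}
\\
Eu(x)&=\int_0^\infty\frac{u(y)}{x+y}\dd\mu(y),\quad x>0.
\label{eq:e3}
\end{align}
Define two linear functionals of $f$ by
\[
\alpha(f)=\int_0^\infty\frac{u(x)}{1+x^2}\dd\mu(x),
\qquad
\beta(f)=\int_0^\infty\frac{xu(x)}{1+x^2}\dd\mu(x).
\]
Both integrands are bounded in modulus by $2L\abs{f}(x)/(1+x)$, so both integrals converge absolutely by \eqref{eq:e1}.

\subsection{The quadratic identity}

\begin{lemma}\label{lma:e1}
For $E>0$, every solution $f\in\calB_\eps$ satisfies
\begin{equation}
\boxed{\ 2E\int_0^\infty\frac{x}{1+x^2}\abs{u(x)}^2\dd\mu(x)=\abs{\alpha(f)}^2+\abs{\beta(f)}^2.\ }
\label{eq:e4}
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:key} by $\overline{u(x)}u(y)$ and integrate with respect to $\dd\mu(x)\dd\mu(y)$. The right-hand side is absolutely integrable and gives $\abs{\alpha(f)}^2+\abs{\beta(f)}^2$. The two terms on the left of \eqref{eq:key} are positive, so each is dominated by the right-hand side, and Fubini's theorem applies to each separately. Integrate the first term over $y$ and the second over $x$. By \eqref{eq:e3}, each of them gives $E\int_0^\infty r\abs{u}^2\dd\mu$.
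\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
If $\alpha(f)=\beta(f)=0$, then $u=0$ $\mu$-almost everywhere by \eqref{eq:e4}, and so $f=0$ by \eqref{eq:e2}. Thus $f\mapsto(\alpha(f),\beta(f))$ is an injective linear map from the space of solutions in $\calB_\eps\supset\calB_0$ to $\bbC^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two complements}\label{sec:f}

\subsection{Semi-regular cases}
For the measures called semi-regular in \cite{Pu}, one functional is enough. This recovers the uniqueness statements contained in \cite[Lemmas 6.1(iv) and 7.1(iii)]{Pu}.

\begin{proposition}
Let $E>0$ and let $f\in\calB_\eps$ be a non-zero solution of \eqref{eq:a3}.
\begin{enumerate}[\rm (i)]
\item
If $\mu(\bbR_+)<\infty$, then the limit $f(0_+)$ exists and is non-zero.
\item
If $\int_0^\infty x^{-2}\dd\mu(x)<\infty$, then $f\in L^1(\bbR_+)$ and $\int_0^\infty f(t)\dd t\neq0$.
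\end{enumerate}
In either case, $f$ is the only solution in $\calB_\eps$ up to a constant factor.
\end{proposition}

\begin{proof}
Since $f$ is integrable on $(0,1)$ and bounded on $(1,\infty)$, we have
\begin{equation}
\abs{u(x)}\leq L\abs{f}(x)\leq C(1+1/x).
\label{eq:f1}
\end{equation}
Together with \eqref{eq:e1}, this shows that $u\in L^1(\mu)$ in case (i) and $u/x\in L^1(\mu)$ in case (ii). By \eqref{eq:e2}, the integrals of these two functions are $Ef(0_+)$ and $E\int_0^\infty f(t)\dd t$ respectively, with $f\in L^1(\bbR_+)$ in the second case. Repeat the proof of Lemma~\ref{lma:e1} with $r(x)=x$ and $r(x)=1/x$, for which $(r(x)+r(y))/(x+y)$ equals $1$ and $1/(xy)$. We obtain, respectively,
\[
2\int_0^\infty x\abs{u(x)}^2\dd\mu(x)=E\abs{f(0_+)}^2,
\qquad
2\int_0^\infty\frac{\abs{u(x)}^2}{x}\dd\mu(x)=E\Abs{\int_0^\infty f(t)\dd t}^2.
\]
The left-hand sides are positive by \eqref{eq:e2}, since $f\neq0$.
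\end{proof}

\subsection{Solutions of arbitrary growth}
As for a differential equation, the dimension bound does not depend on the class of solutions.

\begin{theorem}
For every $E>0$, the space of all solutions of \eqref{eq:a3} has dimension at most two.
\end{theorem}

\begin{proof}
Let $f$ be a solution. Since $h$ is positive and decreasing and $H\abs{f}(1)<\infty$, the function $f$ is integrable on $(0,1)$, and $E\abs{f(t)}\leq H\abs{f}(1)$ for $t\geq1$. So \eqref{eq:f1} still holds. By Tonelli's theorem,
\[
\int_0^\infty\ee^{-ty}L\abs{f}(y)\dd\mu(y)=H\abs{f}(t)<\infty,
\qquad
\int_0^\infty\frac{\dd\mu(y)}{(1+y)^2}=\int_0^\infty t\ee^{-t}h(t)\dd t\leq C_\mu.
\]
The first relation justifies \eqref{eq:e2}. The two together with \eqref{eq:f1} show that $u(y)/(1+y)^2$ is $\mu$-integrable, so $\alpha(f)$ is defined as before. We redefine $\beta$ by the convergent expression
\[
\beta(f)=Eu(1)-\int_0^\infty\Bigl(\frac1{1+y}-r(y)\Bigr)u(y)\dd\mu(y),
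\]
with $r$ as in \eqref{eq:key}. Integrate \eqref{eq:e2} against $\ee^{-tx}-\ee^{-t}$. Fubini's theorem applies, since $\int_0^\infty\abs{\ee^{-tx}-\ee^{-t}}\ee^{-ty}\dd t\leq C_x(1+y)^{-2}$, and gives
\[
Eu(x)=\beta(f)+\int_0^\infty\Bigl(\frac1{x+y}-r(y)\Bigr)u(y)\dd\mu(y).
\]
Multiplying by $r(x)$ and using \eqref{eq:key}, we find that $v=ru$ satisfies
\[
Ev(x)+\int_0^\infty\frac{v(y)}{x+y}\dd\mu(y)=\frac{\alpha(f)+\beta(f)x}{1+x^2}.
\]
Suppose that $\alpha(f)=\beta(f)=0$. Integrating against $\overline{v(x)}\dd\mu(x)$, we get
\[
E\int_0^\infty\abs{v(x)}^2\dd\mu(x)+\int_0^\infty\Abs{\int_0^\infty\ee^{-ty}v(y)\dd\mu(y)}^2\dd t=0.
\]
Here all integrals converge absolutely: $\abs{v(y)}\leq C/(1+y)$ by \eqref{eq:f1}, and the function $\int_0^\infty\ee^{-ty}(1+y)^{-1}\dd\mu(y)$ is in $L^2(\bbR_+)$, being the image of $\ee^{-s}$ under $H$. Hence $v=0$ $\mu$-almost everywhere, and $f=0$ by \eqref{eq:e2}. So the linear map $f\mapsto(\alpha(f),\beta(f))$ is again injective.
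\end{proof}

\end{document}
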